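\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amstext,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cind}{c\text{-}\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Twisted Jacquet modules of generic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split connected reductive group over a finite or non-archimedean local field $F$ whose characteristic is zero or sufficiently large. Let $\psi$ be a character of a unipotent subgroup $N$ of $G$ and let $\pi$ be an irreducible generic representation. We show that the twisted Jacquet module $\pi_{N,\psi}$ is non-zero after conjugating $\pi$ by a suitable element of $G_{\mathrm{ad}}(F)$, unless $\ker\psi$ contains the unipotent radical of a parabolic subgroup along which the Jacquet module of $\pi$ vanishes. Over a $p$-adic field, the module so obtained is infinite dimensional unless $N$ is maximal. Over a finite field, when the center of $G$ is connected, we find its dimension asymptotically. This proves a conjecture of Prasad, which Liu and Prasad established for $\GL_n$ and for the Steinberg representation.
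\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field or a non-archimedean local field, and let $G$ be a quasi-split connected reductive group over $F$ with Borel subgroup $B=TU$. An irreducible representation $\pi$ of $G$ is generic if $\pi_{U,\theta}\neq0$ for some non-degenerate character $\theta$ of $U$. Let $\psi$ be an arbitrary character of an arbitrary unipotent subgroup $N$. There are two visible reasons for the twisted Jacquet module $\pi_{N,\psi}$ of a generic $\pi$ to vanish. First, $\ker\psi$ may contain the unipotent radical of a parabolic subgroup along which the Jacquet module of $\pi$ is zero. Second, $\pi$ may be generic for the wrong Whittaker datum. This happens already for $\mathrm{SL}_2$, and it is repaired by conjugating $\pi$ by the adjoint group. Prasad conjectured that there is no other obstruction when the characteristic of $F$ is zero or large \cite[Conjecture 1.1]{LP}. We prove this conjecture in Corollary \ref{cor:conj}.

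Suppose first that $F$ is local. We construct characters $\rho_n$ of compact open subgroups $K_n$ of $G$. In Theorem \ref{thm:GG} we show that explicit $\rho_n$-isotypical vectors generate the Gelfand-Graev representation $\cind_U^G\theta$, and that the $\rho_n$-isotypical component of any smooth representation injects into a large family of its twisted Jacquet modules. After passing to a Levi subgroup, every pair $(N,\psi)$ is conjugate to a member of such a family. This gives the first part of Theorem \ref{thm:main}: one Whittaker datum, depending only on $(N,\psi)$, works for all $\pi$. In characteristic zero we also find that the resulting modules are infinite dimensional unless $N$ is a maximal unipotent subgroup.

Suppose next that $F$ is finite of characteristic $p$, that the center of $G$ is connected, and that $\ker\psi$ contains the unipotent radical of no proper parabolic subgroup. The second part of Theorem \ref{thm:main} then says that $\dim\pi_{N,\psi}=(1+O(p^{-1/2}))\dim\pi/|N|$, uniformly in $\pi$, $N$ and $\psi$.

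These results extend those of Liu and Prasad \cite{LP}, who proved the conjecture for $\GL_n$, and for the Steinberg representation of any $G$. Their proofs use the mirabolic subgroup in the first case and the isomorphism $\mathrm{St}|_U\cong C_c^\infty(U)$ in the second. Neither tool is available in general. We take from them the first step, which extends $\psi$ to a linear form (Lemma \ref{lem:ext}). For $\GL_n$ they have the explicit bound $p\geq n$, whereas our bound on a positive characteristic is not explicit. In characteristic zero we impose nothing on the residue characteristic. The two further conjectures in \cite{LP}, on Grothendieck groups, are not considered here.

The local proof has points in common with the work of Mishra and Pattanayak \cite{MP}, which follows that of Chan and Savin \cite{CS}. They determine an isotypical component of $\cind_U^G\theta$ from three facts: it has a generator supported on $U$ times a compact subgroup of the opposite Borel subgroup, isotypical vectors inject into a Jacquet module, and Jacquet modules of Gelfand-Graev representations are again Gelfand-Graev representations \cite{BH}. In \cite{MP} the injectivity is the defining property of a Bushnell-Kutzko cover. Here it is needed for twisted Jacquet modules along unipotent subgroups in general position, and proving it is the main step. Our pairs $(K_n,\rho_n)$ are a lopsided variant of those of Rodier \cite{Ro} and M\oe glin and Waldspurger \cite{MW}. Testing a period on vectors localized at a point where the subgroup acts freely and properly is an idea used, for reductive subgroups, by Nelson and Venkatesh \cite{NV}. Over finite fields we use instead the Springer-Kazhdan formula for Green functions, and count points on a variety which we show to be irreducible.

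\section{Notations}

We fix a non-trivial additive character $\psi_F$ of $F$. If $F$ is finite, $q$ is its cardinality. If $F$ is local, $\mathcal{O}$ is its ring of integers, $\varpi$ is a uniformizer, $|\varpi|=q^{-1}$, and we take $\psi_F$ trivial on $\mathcal{O}$. The letter $p$ denotes the characteristic of $F$ when this is positive. Algebraic groups and their groups of $F$-points are denoted by the same letter, and Lie algebras by the corresponding gothic letter. Representations and characters are complex and smooth.

Let $S$ be the maximal split torus in $T$ and let $\bar B=T\bar U$ be the opposite Borel subgroup. We write $\Delta$ for the set of simple roots of $S$ and $\fg_\beta$ for the root space of a root $\beta$. Let $\fg=\bigoplus_j\fg(j)$ be the grading by height, so that $\fg(\pm1)=\bigoplus_{\alpha\in\Delta}\fg_{\pm\alpha}$. The unipotent radical of a parabolic subgroup $P$ is $U_P$. For $\alpha\in\Delta$, we write $U^\alpha$ for the unipotent radical of the maximal standard parabolic subgroup attached to $\alpha$. Thus $\fu^\alpha$ is the sum of the $\fg_\beta$ over the positive roots $\beta$ in which $\alpha$ occurs. An element of $\fg(-1)$ is \emph{regular} if its component in each $\fg_{-\alpha}$, $\alpha\in\Delta$, is non-zero.

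\section{Preliminaries}

\subsection{The characteristic}\label{sec:char}

The following assumption is in force throughout.

\begin{hyp}\label{hyp}
Either $F$ has characteristic $0$, or $p\geq n_G$, where $n_G$ is a sufficiently large constant depending only on the absolute root datum of $G$.
\end{hyp}

We take $n_G$ greater than the absolute rank of $G$ and the nilpotency class of $U$, and so large that the standard facts below hold for $G$ and its Levi subgroups. For finite $F$ it will be enlarged in \S\ref{sec:finite} and \S\ref{sec:cor}.

\begin{enumerate}
\item[(P1)] There is a non-degenerate invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\fg$. It identifies $\bar\fu$ with the dual of $\fu$, and $\fu_P^\perp=\fp$ for every parabolic subgroup $P$.
\item[(P2)] There is a $B$-equivariant isomorphism of $F$-varieties $\exp:\fu\to U$, with differential the identity, under which the group law is the Campbell-Hausdorff formula \cite[\S5]{Se}. We call its inverse $\log$. The map $\Ad:U\to\GL(\fg)$ is a closed embedding.
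\item[(P3)] The Lie algebra $\fu$ is generated by $\fg(1)$. Hence the ideal of $\fu$ generated by $\fg_\alpha$ is $\fu^\alpha$. The same holds over $\bar F$ for the absolute simple roots.
\item[(P4)] If $f\in\fg(-1)$ is regular, then $[f,\fg(-j)]=\fg(-j-1)$ for all $j\geq0$. In characteristic $0$ this is the theory of the principal $\mathfrak{sl}_2$, and it persists modulo large primes.
\item[(P5)] The group of $F$-points of a smooth connected unipotent $F$-subgroup of $G$ is conjugate to a subgroup of $U$. See \cite{BT} for perfect $F$, and \cite{Ti,Gi} for local fields of characteristic $p$.
\end{enumerate}

\subsection{Regular nilpotent elements}

\begin{lem}\label{lem:reg}
Let $f\in\fg(-1)$ be regular.
\begin{enumerate}
\item[(a)] We have $[\bar\fb,f]=\bar\fu$ and $\Ad(\bar U)f=f+\bigoplus_{j\geq2}\fg(-j)$.
\item[(b)] If $Q$ is an $F$-parabolic subgroup with $f\in\fq$, then $Q\supset\bar B$. In particular, an element of $G$ which fixes $f$ lies in $\bar B$.
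\end{enumerate}
\end{lem}

\begin{proof}
The first equality in (a) is (P4). For the second, (P4) allows us to remove the components of degrees $-2,-3,\dots$ in turn, by conjugating with exponentials of elements of $\fg(-1),\fg(-2),\dots$.

For (b), the Bruhat decomposition gives $Q=bQ_1b^{-1}$ with $b\in\bar B$ and $Q_1\supset T$. The element $\Ad(b^{-1})f$ of $\fq_1$ has a non-zero component in every $\fg_{-\alpha}$, $\alpha\in\Delta$. So every $-\alpha$ is a root of $Q_1$, whence $Q_1\supset\bar B$ and $Q=Q_1$. If $g$ fixes $f$, apply this to $Q=g\bar Bg^{-1}$.
\end{proof}

\subsection{Twisted Jacquet modules}\label{sec:jac}

Let $N$ be a closed subgroup of a conjugate of $U$ and let $\psi$ be a character of $N$. For a representation $\pi$, we denote by $\pi_{N,\psi}$ the largest quotient on which $N$ acts by $\psi$, and we omit $\psi$ if it is trivial. As $N$ is a union of compact open subgroups, this functor is exact. A vector $v$ has image zero in $\pi_{N,\psi}$ if and only if
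\begin{equation}\label{eq:jacquet}
\int_{N_0}\psi(x)^{-1}\pi(x)v\,dx=0
\end{equation}
for some compact open subgroup $N_0$ of $N$ \cite[\S2]{BZ}.

A \emph{Whittaker datum} is a pair $\mathfrak{w}=(U',\theta)$, where $U'$ is the unipotent radical of a Borel subgroup defined over $F$ and $\theta$ is a character of $U'$ which is non-trivial on each simple root group. We call $\pi$ $\mathfrak{w}$-\emph{generic} if $\pi_{U',\theta}\neq0$. The group $G_{\mathrm{ad}}(F)$ permutes the Whittaker data transitively. For $a\in G_{\mathrm{ad}}(F)$, the conjugate of $\pi$ by $a$ is written $\pi^a$.

Let $Q=MU_Q$ be a parabolic subgroup containing $U'$, and let $\bar Q$ be its opposite with respect to $M$. Then
\begin{equation}\label{eq:BH}
(\cind_{U'}^G\theta)_{U_{\bar Q}}\cong\cind_{U'\cap M}^M\theta .
\end{equation}
This is \cite[\S2.2, Theorem]{BH} for local $F$. For finite $F$ we need it only when the center is connected, and there it is \cite[Theorem 8.1.5]{Ca}. By duality and Frobenius reciprocity, \eqref{eq:BH} gives Rodier's formula
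\begin{equation}\label{eq:her}
\Hom_{U'}(\mathrm{Ind}_{\bar Q}^G\sigma,\theta)\cong\Hom_{U'\cap M}(\sigma,\theta)
\end{equation}
for irreducible representations $\sigma$ of $M$.

\section{Isotypical vectors in Gelfand-Graev spaces}\label{sec:GG}

In this section $F$ is local. Fix a regular $f\in\fg(-1)$ and define a non-degenerate character of $U$ by $\theta(u)=\psi_F\langle f,\log u\rangle$.

Let $h$ be the sum of the positive absolute coroots. It is a cocharacter of $S$, and $h(t)$ acts on $\fg(j)$ by $t^{2j}$. Choose a closed embedding $G\subset\GL_d$ over $F$ in which $h$ is diagonal. Then $M_d(F)=\bigoplus_iM^{(i)}$, where $h(t)$ acts on $M^{(i)}$ by $t^i$ and each $M^{(i)}$ is spanned by matrix units. Extend $\langle f,\cdot\rangle$ from $\fg$ to a linear form $\tilde f$ on $M_d(F)$ which vanishes on $M^{(i)}$ for $i\neq2$. Replacing $f$ by a $T$-conjugate $\varpi^{2m}f$, we assume that
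\begin{equation}\label{eq:norm}
\tilde f(M_d(\mathcal{O}))\subset\mathcal{O}.
\end{equation}
We have $\bar B\subset\bigoplus_{i\leq0}M^{(i)}$. The polynomial map $x\mapsto\exp x-1-x$ on $\fu$ is $h$-equivariant and has no terms of degree $\leq1$, so it takes values in $\bigoplus_{i\geq4}M^{(i)}$. Therefore
\begin{equation}\label{eq:ftilde}
\tilde f(\bar B)=0,\qquad\tilde f(u)=\langle f,\log u\rangle\quad(u\in U).
\end{equation}

Give $M_d(F)$ the supremum norm and put $G_j=G\cap(1+\varpi^jM_d(\mathcal{O}))$ for $j\geq1$. For large $j$, the group $G_j$ lies in the open sets $U\bar B$ and $\bar BU$. Comparing with the block triangular decompositions in $\GL_d$, we get
\begin{equation}\label{eq:iwahori}
G_j=(U\cap G_j)(\bar B\cap G_j)=(\bar B\cap G_j)(U\cap G_j).
\end{equation}

From now on $n$ is a large integer. By \eqref{eq:norm}, the formula $\chi_n(k)=\psi_F(\varpi^{-6n}\tilde f(k))$ defines a character of $G_{4n}$. Put
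\[
C_n=\bar B\cap G_n,\qquad R_n=\{k\in G_{4n}\mid\chi_n(ckc^{-1})=\chi_n(k)\text{ for all }c\in C_n\}.
\]
Then $R_n$ is a subgroup normalized by $C_n$. It contains $G_{5n}$ by \eqref{eq:norm}, and it contains $\bar B\cap G_{4n}$ by \eqref{eq:ftilde}. The character $\chi_n|R_n$ is $C_n$-invariant and trivial on $C_n\cap R_n$. So we may define a compact open subgroup $K_n$ and a character $\rho_n$ of it by
\[
K_n=C_nR_n,\qquad\rho_n(cr)=\chi_n(r)\quad(c\in C_n,\ r\in R_n).
\]
By \eqref{eq:iwahori}, $K_n=(U\cap R_n)C_n$ and $U\cap K_n=U\cap R_n$. We write $\pi^{\rho_n}$ for the $\rho_n$-isotypical component of $\pi$ and $e_n$ for the projection onto it.

\begin{thm}\label{thm:GG}
\begin{enumerate}
\item[(1)] There are vectors $\phi_n\in(\cind_U^G\theta)^{\rho_n}$ such that the subrepresentations generated by the $\phi_n$ increase with $n$ and exhaust $\cind_U^G\theta$. Consequently, if $\pi$ is any representation with $\pi_{U,\theta}\neq0$, then $\pi^{\rho_n}\neq0$ for all large $n$.
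\item[(2)] Let $\Omega\subset\bar B$ be compact. The following holds for all large $n$. Let $b\in\Omega$, and let $\psi$ be a character of a closed subgroup $N\subset U$ such that
\[
\psi(u)=\psi_F(\varpi^{-6n}\langle\Ad(b)f,\log u\rangle)\qquad(u\in N).
\]
Then for every representation $\pi$ of $G$, the map $v\mapsto\pi(b)v$ induces an injection $\pi^{\rho_n}\to\pi_{N,\psi}$.
\end{enumerate}
\end{thm}

Say that $g\in G$ \emph{intertwines} $\rho_n$ if $\rho_n(gkg^{-1})=\rho_n(k)$ whenever $k$ and $gkg^{-1}$ both lie in $K_n$. If $g$ does not intertwine $\rho_n$, then $e_n\pi(g)e_n=0$. Part (2) rests on the following lemma.

\begin{lem}\label{lem:int}
Let $\Omega\subset\bar B$ be compact and let $\mathcal{V}$ be a neighbourhood of $1$ in $U$. The following hold for all large $n$, uniformly in $b,b'\in\Omega$ and $u\in U$.
\begin{enumerate}
\item[(a)] If $b^{-1}ub'$ intertwines $\rho_n$, then $u\in\mathcal{V}$.
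\item[(b)] If $b^{-1}ub$ intertwines $\rho_n$, then $b^{-1}ub\in K_n$.
\item[(c)] If $b^{-1}ub\in K_n$, then $\rho_n(b^{-1}ub)=\psi_F(\varpi^{-6n}\langle\Ad(b)f,\log u\rangle)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use sequences indexed by an infinite set of integers $n$, and pass to subsequences freely. The symbol $o(1)$ denotes a matrix tending to $0$. Since $G_{5n}\subset R_n$, for $y\in\fg$ and $k_n\in G$ we have
\begin{equation}\label{eq:test}
k_n=1+\varpi^{6n}(y+o(1))\ \Longrightarrow\ k_n\in K_n\text{ and }\rho_n(k_n)=\psi_F\langle f,y\rangle\text{ for large }n.
\end{equation}

(a) If the assertion fails, there are elements $g_n=b_n^{-1}u_nb_n'$ intertwining $\rho_n$, with $u_n\notin\mathcal{V}$, $b_n\to b$ and $b_n'\to b'$. We may assume that $u_n$ either converges or leaves every compact set.

Suppose that $u_n\to u$. Then $u\neq1$, so $g=b^{-1}ub'$ is not in $\bar B$. Let $y\in\fg$. As $y$ is tangent to the analytic manifold $G$, there are $k_n\in G$ with $k_n=1+\varpi^{6n}(y+o(1))$. Applying \eqref{eq:test} to $k_n$ and to $g_nk_ng_n^{-1}$ gives $\psi_F\langle f,y\rangle=\psi_F\langle f,\Ad(g)y\rangle$. This holds for all $y$, so $g$ fixes $f$, contrary to Lemma \ref{lem:reg}(b).

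Suppose that $u_n$ leaves every compact set. By the Cartan decomposition, we may write $g_n=\kappa_na_n\kappa_n'$, where $\kappa_n\to\kappa$ and $\kappa_n'\to\kappa'$ in $G$, and where $a_n\in S$ satisfies $|\alpha(a_n)|\geq1$ for all $\alpha\in\Delta$. We may assume that each $|\alpha(a_n)|$ is bounded or tends to infinity. The roots $\beta$ with $|\beta(a_n)|\to\infty$ are then those of $\fu_P$, for a standard parabolic subgroup $P$. We have $P\neq G$, since otherwise $\Ad(u_n)$ would stay in a compact subset of $\GL(\fg)$, contrary to (P2).

Let $y\in\fu_P$ and put $k_n=\kappa_n\exp(\varpi^{6n}y)\kappa_n^{-1}$. Since $\Ad(a_n^{-1})y\to0$,
\begin{align*}
k_n&=1+\varpi^{6n}(\Ad(\kappa)y+o(1)),\\
g_n^{-1}k_ng_n&=\kappa_n'^{-1}\exp(\varpi^{6n}\Ad(a_n^{-1})y)\kappa_n'=1+\varpi^{6n}o(1).
\end{align*}
By \eqref{eq:test}, $\psi_F\langle f,\Ad(\kappa)y\rangle=1$ for all $y\in\fu_P$. Hence $f\in\Ad(\kappa)\fp$. By Lemma \ref{lem:reg}(b), $\kappa P\kappa^{-1}$ contains $\bar B$, so it is the opposite $\bar Q$ of a standard parabolic subgroup $Q$.

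Let $m=\dim\fu_P$ and let $\omega\in\bigwedge^m\fg$ span $\bigwedge^m\fu_P$. The projection $\xi:\bigwedge^m\fg\to\bigwedge^m(\fg/\fq)\cong F$ is a $U$-invariant linear form. As $b_n\kappa_na_n=u_nb_n'\kappa_n'^{-1}$, we get
\[
\det(\Ad(a_n)|\fu_P)\;\xi(b_n\kappa_n\omega)=\xi(b_n'\kappa_n'^{-1}\omega).
\]
The right side is bounded and the determinant tends to infinity. So $\xi(b\kappa\omega)=0$. But $b\kappa\omega$ spans $\bigwedge^m\fu_{\bar Q}$, and $\fu_{\bar Q}$ is a complement to $\fq$. This contradiction proves (a).

(b) First, no element $g\in G_{4n}\setminus R_n$ intertwines $\rho_n$. Indeed, there is $c\in C_n$ such that $z=cgc^{-1}g^{-1}$ has $\chi_n(z)\neq1$. As $z\in G_{5n}\subset R_n$, the element $gc^{-1}g^{-1}=c^{-1}z$ lies in $K_n$. The value of $\rho_n$ on it is $\chi_n(z)$, whereas $\rho_n(c^{-1})=1$.

So if (b) fails, there are elements $g_n=b_n^{-1}u_nb_n$ intertwining $\rho_n$, with $b_n\to b$, such that $\|g_n-1\|=q^{-j_n}$ and $j_n<4n$. By (a), $u_n\to1$, so $j_n\to\infty$. We may assume that $\varpi^{-j_n}(g_n-1)$ converges. Its limit $x$ is a non-zero element of $\Ad(b^{-1})\fu$, so $x\notin\bar\fb=\bar\fu^\perp$. Now $\langle f,[x,y]\rangle=\langle[y,f],x\rangle$. By Lemma \ref{lem:reg}(a), we can therefore choose $y\in\bar\fb$ with $\psi_F\langle f,[x,y]\rangle\neq1$.

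Choose $c_n\in\bar B$ with $c_n=1+\varpi^{6n-j_n}(y+o(1))$. As $6n-j_n>2n$, we have $c_n\in C_n$ for large $n$. The commutator $z_n=g_nc_ng_n^{-1}c_n^{-1}$ satisfies
\[
z_n-1=[g_n-1,c_n-1]\,g_n^{-1}c_n^{-1}=\varpi^{6n}([x,y]+o(1)).
\]
By \eqref{eq:test}, for large $n$ the element $g_nc_ng_n^{-1}=z_nc_n$ lies in $K_n$, and $\rho_n(z_nc_n)\neq1=\rho_n(c_n)$. This is a contradiction.

(c) The implied constants below depend on $\Omega$ but not on $n$. Put $g=b^{-1}ub$ and write $g=cr$ with $c\in C_n$ and $r\in R_n$. Then $u=(bcb^{-1})(brb^{-1})$, where $bcb^{-1}\in\bar B$ and $brb^{-1}=1+O(q^{-4n})$. By \eqref{eq:iwahori} and the uniqueness of the decomposition in $\bar BU$, it follows that $u=1+O(q^{-4n})$. The same estimate then holds for $g$ and $c$. Hence
\[
\Ad(b^{-1})\log u=g-1+O(q^{-8n})=(c-1)+(r-1)+O(q^{-8n}).
\]
Applying $\tilde f$ and using \eqref{eq:ftilde}, we get $\langle\Ad(b)f,\log u\rangle=\tilde f(r)+O(q^{-8n})$. This gives (c) for large $n$.
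\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GG}]
(1) Put $t_n=h(\varpi^{-3n})$. By \eqref{eq:ftilde}, $\theta(t_nut_n^{-1})=\rho_n(u)$ for $u\in U\cap K_n$. So there is a function $\phi_n\in(\cind_U^G\theta)^{\rho_n}$, with support $Ut_nK_n=Ut_nC_n$, such that
\[
\phi_n(ut_nk)=\theta(u)\rho_n(k)\qquad(u\in U,\ k\in K_n).
\]
Restriction to $\bar B$ identifies the functions in $\cind_U^G\theta$ supported in $U\bar B$ with $C_c^\infty(\bar B)$. The right translate of $\phi_n$ by $t_n$ corresponds to the characteristic function of $D_n=t_nC_nt_n^{-1}$. Conjugation by $h(\varpi^{-1})$ does not increase the norm on $\bigoplus_{i\leq0}M^{(i)}$. Thus $D_{n+1}\subset D_n\subset C_n$, and the groups $D_n$ form a decreasing basis of neighbourhoods of $1$ in $\bar B$. It follows that $\phi_n$ is a sum of translates of $\phi_{n+1}$, and that the translates of all the $\phi_n$ span a space containing $C_c^\infty(\bar B)$. The right translates of $U\bar B$ form an open cover of $G$, so this space is all of $\cind_U^G\theta$.

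A non-zero $\Lambda\in\Hom_U(\pi,\theta)$ gives a non-zero $G$-invariant pairing
\[
(\phi,v)\mapsto\int_{U\backslash G}\overline{\phi(g)}\,\Lambda(\pi(g)v)\,dg
\]
between $\cind_U^G\theta$ and $\pi$. By what we just proved, it is non-zero on $\phi_n$ for all large $n$. Then $\pi^{\rho_n}\neq0$.

(2) Let $v\in\pi^{\rho_n}$ and $u\in N$. By Lemma \ref{lem:int}(b) and (c), $e_n\pi(b^{-1}ub)v$ equals $\psi(u)v$ if $u\in bK_nb^{-1}$, and equals $0$ otherwise. So for every compact open subgroup $N_0$ of $N$,
\begin{equation}\label{eq:vol}
e_n\pi(b^{-1})\int_{N_0}\psi(u)^{-1}\pi(u)\pi(b)v\,du=\mathrm{vol}(N_0\cap bK_nb^{-1})\,v.
\end{equation}
The volume is positive, and the criterion \eqref{eq:jacquet} gives the injectivity.
\end{proof}

\begin{rem}
A Bernstein component of $\cind_U^G\theta$ is finitely generated \cite{BH}. By Theorem \ref{thm:GG}(1), it is generated by the projection of $\phi_n$ for any large $n$. Its $\rho_n$-isotypical component is then a cyclic module over the Hecke algebra of $(K_n,\rho_n)$. This is the counterpart of \cite[Theorem 1]{MP}.
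\end{rem}

\section{Characters of unipotent subgroups}

\subsection{A lemma of Liu and Prasad}\label{sec:LP}

Let $F$ again be finite or local. Let $N$ be a closed subgroup of $U$. If $F$ has characteristic $0$, we require $N$ to be the group of $F$-points of an algebraic subgroup. Let $\psi$ be a character of $N$. The groups $U^\alpha$ which are contained in $\ker\psi$ generate the unipotent radical of a standard parabolic subgroup. We denote this parabolic subgroup by $P_\psi$. If there is no such $\alpha$, then $P_\psi=G$. Put
\[
A_\psi=\{X\in\bar\fu\mid\psi(u)=\psi_F\langle X,\log u\rangle\text{ for all }u\in N\}.
\]
We say that $X\in\bar\fu$ has \emph{full support} if $\langle X,\fu^\alpha\rangle\neq0$ for every $\alpha\in\Delta$. The next lemma and its proof are those of \cite[\S3]{LP}, where $G=\GL_n$.

\begin{lem}\label{lem:ext}
The set $\log N$ is a closed additive subgroup of $\fu$, and $\psi\circ\exp$ is a character of it. If $P_\psi=G$, then $A_\psi$ contains an element of full support. If moreover $F$ is finite, then $|A_\psi|=[U:N]$, and the proportion of elements of $A_\psi$ without full support is at most $|\Delta|/p$.
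\end{lem}

\begin{proof}
In characteristic $0$, we have $\log N=\fn$, and $\psi$ is trivial on the commutator subgroup $\exp[\fn,\fn]$. In characteristic $p$, the inversion of the Campbell-Hausdorff formula \cite[Ch.~II]{La} shows that $\exp(x+y)\in\exp(x)\exp(y)[N,N]$ for $x,y\in\log N$. This gives the first assertion.

By Pontryagin duality, $A_\psi$ is a coset of the annihilator of $\log N$. By biduality, if $A_\psi$ is orthogonal to $\fu^\alpha$, then $\fu^\alpha\subset\log N$ and $\psi$ is trivial on $U^\alpha$. So if $P_\psi=G$, each set $A_\psi\cap(\fu^\alpha)^\perp$ is empty or a proper affine subspace of $A_\psi$. Here the affine structure is over $F$ in characteristic $0$, and over $\mathbb{F}_p$ otherwise. An affine space over an infinite field is not a finite union of proper affine subspaces. An affine space over $\mathbb{F}_p$ is not a union of fewer than $p$ hyperplanes, and if it is finite, each hyperplane contains the fraction $1/p$ of its points. As $|\Delta|<p$, the lemma follows.
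\end{proof}

\subsection{Statement of Theorem}

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}. Let $(N,\psi)$ be as in \S\ref{sec:LP} and put $P=P_\psi$.
\begin{enumerate}
\item[(1)] Let $F$ be local. There is a Whittaker datum $\mathfrak{w}$, depending only on $(N,\psi)$, such that every irreducible $\mathfrak{w}$-generic representation $\pi$ satisfies
\[
\pi_{N,\psi}\neq0\iff\pi_{U_P}\neq0 .
\]
If these conditions hold, $F$ has characteristic $0$ and $N\neq U$, then $\pi_{N,\psi}$ is infinite dimensional.
\item[(2)] Let $F$ be finite and let the center of $G$ be connected. Every irreducible generic representation $\pi$ satisfies
\[
\dim\pi_{N,\psi}=(1+\delta)\,\frac{\dim\pi_{U_P}}{[N:U_P]}\qquad\text{with}\quad|\delta|\leq c_G\,p^{-1/2}<1,
\]
where $c_G$ depends only on the absolute root datum of $G$.
\end{enumerate}
\end{thm}

The following consequence is \cite[Conjecture 1.1]{LP}.

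\begin{cor}\label{cor:conj}
Let $G$ be a quasi-split connected reductive group over a finite or non-archimedean local field $F$ satisfying Hypothesis \ref{hyp}. Let $\pi$ be an irreducible representation of $G$ which is generic for some Whittaker datum. Let $N$ be the group of $F$-points of a smooth connected unipotent $F$-subgroup of $G$, and let $\psi$ be a character of $N$. Then $(\pi^a)_{N,\psi}\neq0$ for some $a\in G_{\mathrm{ad}}(F)$, unless there is a proper $F$-parabolic subgroup $Q$ with
\[
U_Q\subset N,\qquad\psi|U_Q=1,\qquad\pi_{U_Q}=0 .
\]
\end{cor}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to the case $P=G$}

Write $P=MU_P$ with $M\supset T$, and put $U_M=U\cap M$ and $N_M=N\cap M$. As $U_P\subset\ker\psi$, we have $N=N_MU_P$ and
\begin{equation}\label{eq:stages}
\pi_{N,\psi}=(\pi_{U_P})_{N_M,\psi}.
\end{equation}
In particular, $\pi_{U_P}=0$ implies $\pi_{N,\psi}=0$. If $M=T$, there is nothing more to prove. Let $\alpha$ be a simple root of $M$. Then $U^\alpha=(U^\alpha\cap M)(U^\alpha\cap U_P)$ is not contained in $\ker\psi$, so neither is $U^\alpha\cap M$. Thus the parabolic subgroup of $M$ attached to $(N_M,\psi)$ is $M$ itself. Also, $N=U$ if and only if $N_M=U_M$. Assume that the theorem is known for $M$ and $(N_M,\psi)$.

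Let $F$ be finite. The center of $M$ is connected because that of $G$ is. By \eqref{eq:BH}, $\pi_{U_P}$ is a direct sum of irreducible generic representations of $M$. Adding the estimates for the summands and using \eqref{eq:stages}, we obtain (2).

Let $F$ be local. After conjugation in $M$, the datum which the theorem gives for $M$ has the form $(U_M,\theta_M)$. Extend $\theta_M$ to a non-degenerate character $\theta$ of $U'=U_MU_{\bar P}$ and put $\mathfrak{w}=(U',\theta)$. Let $\pi$ be irreducible and $\mathfrak{w}$-generic with $\pi_{U_P}\neq0$, and let $\sigma$ be an irreducible quotient of $\pi_{U_P}$. Then $\pi$ embeds in the unnormalized induced representation $\mathrm{Ind}_P^G\sigma$, which is therefore $\mathfrak{w}$-generic. By \eqref{eq:her} with $Q=\bar P$, the representation $\sigma$ is $(U_M,\theta_M)$-generic. By \eqref{eq:stages}, $\sigma_{N_M,\psi}$ is a quotient of $\pi_{N,\psi}$. This gives (1).

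In \S\ref{sec:local} and \S\ref{sec:finite} we therefore assume that $P=G$.

\subsection{Proof in the local case}\label{sec:local}

For $g\in B$ and $X\in\bar\fu$, let $g\cdot X$ be the projection of $\Ad(g)X$ to $\bar\fu$ along $\fb$. This is the coadjoint action of $B$ on the dual of $\fu$. Conjugating $(N,\psi)$ by $g$ replaces $A_\psi$ by $g\cdot A_\psi$.

\begin{lem}\label{lem:deg}
Let $X\in\bar\fu$ have full support.
\begin{enumerate}
\item[(a)] There are elements $s_n\in S$, for $n$ in an infinite set of positive integers, such that $\varpi^{6n}s_n\cdot X$ converges to an element of full support.
\item[(b)] There is $u\in U$ such that the component of $u\cdot X$ in $\fg(-1)$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $X=\sum_{\beta\in\Sigma}X_\beta$ with $0\neq X_\beta\in\fg_{-\beta}$. Full support means that every $\alpha\in\Delta$ occurs in some $\beta\in\Sigma$. On the non-empty polyhedron
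\[
\{\lambda\in X_*(S)\otimes\mathbb{Q}\mid\beta(\lambda)\leq1\text{ for all }\beta\in\Sigma\},
\]
the linear function $\sum_{\beta\in\Sigma}\beta(\lambda)$ is bounded above. So it attains its maximum, at $\lambda$ say. Put $\Sigma_0=\{\beta\in\Sigma\mid\beta(\lambda)=1\}$.

Every $\alpha\in\Delta$ occurs in some $\beta\in\Sigma_0$. For otherwise we could add to $\lambda$ a small positive multiple of a fundamental coweight dual to $\alpha$. This would keep $\lambda$ in the polyhedron and increase the function. Hence $X_0=\sum_{\beta\in\Sigma_0}X_\beta$ has full support. For those $n$ with $6n\lambda\in X_*(S)$, put $s_n=(6n\lambda)(\varpi)$. Then
\[
\varpi^{6n}s_n\cdot X=\sum_{\beta\in\Sigma}\varpi^{6n(1-\beta(\lambda))}X_\beta\longrightarrow X_0 .
\]

(b) The component of $u\cdot X$ in $\fg_{-\alpha}$ is non-zero exactly when $\langle X,\Ad(u^{-1})\fg_\alpha\rangle\neq0$. This is a Zariski open condition on $u$. Over $\bar F$, the span of $\Ad(U)\fg_\alpha$ is an ideal of $\fu$, so it contains $\fu^\alpha$ by (P3). The open set is therefore non-empty. As $U$ is an affine space over the infinite field $F$, these finitely many open sets have a common $F$-point.
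\end{proof}

By Lemma \ref{lem:ext}, choose $X\in A_\psi$ of full support. Let $s_n$ and $X_0=\lim\varpi^{6n}s_n\cdot X$ be as in Lemma \ref{lem:deg}(a). Apply Lemma \ref{lem:deg}(b) to $X_0$, and then Lemma \ref{lem:reg}(a). We obtain $u_1\in U$ and a regular $f\in\fg(-1)$ with
\[
u_1\cdot X_0\in\Ad(\bar B)f .
\]
This condition is unchanged if $f$ is replaced by a $T$-conjugate, so we may assume \eqref{eq:norm}. Let $\theta$ and $(K_n,\rho_n)$ be attached to $f$ as in Section \ref{sec:GG}, and put $\mathfrak{w}=(U,\theta)$. No representation has entered these choices.

By Lemma \ref{lem:reg}(a), the map $b\mapsto\Ad(b)f$ from $\bar B$ to $\bar\fu$ is a submersion. So its image is open and it has continuous local sections. Since $\varpi^{6n}(u_1s_n)\cdot X\to u_1\cdot X_0$, there is a convergent sequence $b_{1,n}$ in $\bar B$ such that, for large $n$,
\begin{equation}\label{eq:bn}
(u_1s_n)\cdot X=\varpi^{-6n}\Ad(b_{1,n})f .
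\end{equation}
Thus the conjugate of $(N,\psi)$ by $u_1s_n$ satisfies the hypothesis of Theorem \ref{thm:GG}(2), with $b=b_{1,n}$ in a fixed compact set. Put $g_{1,n}=b_{1,n}^{-1}u_1s_n$. For large $n$ and every $\pi$, the map $v\mapsto\pi(g_{1,n}^{-1})v$ then induces an injection
\[
\pi^{\rho_n}\hookrightarrow\pi_{N,\psi}.
\]
If $\pi$ is $\mathfrak{w}$-generic, the left side is non-zero for large $n$ by Theorem \ref{thm:GG}(1). Hence $\pi_{N,\psi}\neq0$.

Now suppose also that $F$ has characteristic $0$ and $N\neq U$. Along a subsequence, $\Ad(s_n)\fn$ converges in the Grassmannian to a proper subalgebra $\fn_\infty$ of $\fu$. The subgroup $N_\infty=\exp\fn_\infty$ has empty interior in $U$. So for any $m$ we can choose $u_2,\dots,u_m$ close to $u_1$ such that
\[
u_i\cdot X_0\in\Ad(\bar B)f,\qquad u_i^{-1}u_j\notin N_\infty\quad(i\neq j).
\]
Define $b_{i,n}$ as in \eqref{eq:bn}, and put $g_{i,n}=b_{i,n}^{-1}u_is_n$. For $x\in N$,
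\[
g_{i,n}\,x\,g_{j,n}^{-1}=b_{i,n}^{-1}\,(u_is_nxs_n^{-1}u_j^{-1})\,b_{j,n}.
\]
Let $i\neq j$. For large $n$, the middle factor avoids a fixed neighbourhood of $1$ for all $x\in N$. Otherwise $u_i^{-1}u_j$ would be a limit of elements of $s_nNs_n^{-1}$, and so would lie in $N_\infty$. By Lemma \ref{lem:int}(a), $g_{i,n}xg_{j,n}^{-1}$ does not intertwine $\rho_n$ when $n$ is large.

Fix a large $n$ and $0\neq v\in\pi^{\rho_n}$, and put $v_j=\pi(g_{j,n}^{-1})v$. For every compact open subgroup $N_0\subset N$, the operator
\[
e_n\pi(g_{i,n})\int_{N_0}\psi(x)^{-1}\pi(x)\,dx
\]
kills $v_j$ for $j\neq i$. By \eqref{eq:vol}, it sends $v_i$ to a positive multiple of $v$. By \eqref{eq:jacquet}, the images of $v_1,\dots,v_m$ in $\pi_{N,\psi}$ are linearly independent. As $m$ is arbitrary, this completes the proof of (1).

\subsection{Proof in the finite case}\label{sec:finite}

Put $\nu=\dim U$ and $r=\dim T$, and let $W$ be the absolute Weyl group. Implied constants depend only on the absolute root datum. For a maximal $F$-torus $T'$, let $\ft'_{\mathrm{reg}}$ be the open subset of $\ft'$ on which no root vanishes. Let $\varepsilon_{T'}$ be $-1$ raised to the difference of the $F$-ranks of $G$ and $T'$.

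For large $p$, the elements of $\ft'_{\mathrm{reg}}$ have centralizer $T'$, and Chevalley's restriction theorem holds for $\fg$, with basic invariants of bounded degrees. We use two further results.

\begin{enumerate}
\item[(i)] As the center is connected, the character of an irreducible generic representation is a linear combination, with positive coefficients, of signed Deligne-Lusztig characters $\varepsilon_{T'}R_{T'}^{\vartheta}$ \cite[Theorem 10.7]{DL}. On unipotent elements, $R_{T'}^\vartheta$ equals the Green function $Q_{T'}$ \cite[Theorem 4.2]{DL}.
\item[(ii)] For large $p$, and for $t\in\ft'_{\mathrm{reg}}(F)$ and $u\in U$, the Springer-Kazhdan formula \cite{Sp,Ka} states that
\[
\varepsilon_{T'}Q_{T'}(u)=q^{-\nu}\sum_{Y\in\Ad(G(F))t}\psi_F\langle Y,\log u\rangle .
\]
\end{enumerate}

Fix $T'$. For $X\in\bar\fu$, consider the $F$-variety
\[
Z_X=\{(t,Y)\in\ft'_{\mathrm{reg}}\times(X+\fb)\mid t\text{ and }Y\text{ have the same image in }\fg/\!/G\}.
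\]
It is finite \'etale of degree $|W|$ over the regular semisimple locus of $X+\fb$.

\begin{lem}\label{lem:irr}
If $X$ has full support, then $Z_X$ is geometrically irreducible of dimension $\nu+r$.
\end{lem}

\begin{proof}
We work over $\bar F$. For an absolute simple root $a$, let $\fu^a$ be the ideal of $\fu$ generated by $\fg_a$. Each $\fu^\alpha$ is the sum of the $\fu^a$ over one Galois orbit of roots $a$. As $X$ is rational and has full support, $\langle X,\fu^a\rangle\neq0$ for every $a$.

The Borel subalgebras containing a regular semisimple $Y$ correspond to the elements of $\ft'$ with the same invariants as $Y$. In this way $Z_X$ becomes the open subset of
\[
\tilde Z=\{(Y,B')\mid B'\text{ a Borel subgroup},\ Y\in(X+\fb)\cap\fb'\}
\]
on which $Y$ is regular semisimple. For $w\in W$, let $\tilde Z_w$ be the part of $\tilde Z$ over the Bruhat cell $\{uwBw^{-1}u^{-1}\mid u\in U\}$. The cell has dimension $\ell(w)$. The fibre over a point $B'$ of the cell is non-empty exactly when $X\in\fb+\fb'$, that is, when
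\begin{equation}\label{eq:cell}
\langle X,\Ad(u)(\fu\cap\Ad(w)\fu)\rangle=0 .
\end{equation}
In that case it is a coset of $\fb\cap\fb'$, which has dimension $\nu+r-\ell(w)$.

For the longest element $w_0$, condition \eqref{eq:cell} is empty. So $\tilde Z_{w_0}$ is an affine bundle over the open cell, and it is irreducible of dimension $\nu+r$. It meets $Z_X$, because $\fb\cap\fb'$ maps onto $\fb'/\fu'$.

If $w\neq w_0$, then $\fu\cap\Ad(w)\fu$ contains $\fg_a$ for some simple root $a$. If \eqref{eq:cell} held for all $u$, then $X$ would be orthogonal to $\fu^a$. So \eqref{eq:cell} defines a proper closed subset of the cell, and $\dim\tilde Z_w<\nu+r$.

Every component of $Z_X$ has dimension $\nu+r$, since $Z_X$ is \'etale over $X+\fb$. Hence there is exactly one.
\end{proof}

The variety $Z_X$ is defined in an affine space of bounded dimension by boundedly many equations and one inequation, all of bounded degree. The Lang-Weil estimate \cite{LW} therefore gives
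\begin{equation}\label{eq:LW}
|Z_X(F)|=q^{\nu+r}(1+O(q^{-1/2}))
\end{equation}
if $X$ has full support. For every $X$ we have $|Z_X(F)|\leq|W|q^{\nu+r}$.

Put $m_{T'}=|N|^{-1}\sum_{u\in N}\varepsilon_{T'}Q_{T'}(u)\psi(u)^{-1}$. By (ii) and the orthogonality of characters of the additive group $\log N$,
\[
q^\nu m_{T'}=|\Ad(G(F))t\cap(A_\psi+\fb)|\qquad\text{for every }t\in\ft'_{\mathrm{reg}}(F).
\]
By Lang's theorem, $\Ad(G(F))t$ consists of all elements of $\fg(F)$ with the same invariants as $t$. Summing over $t$, we get
\[
|\ft'_{\mathrm{reg}}(F)|\,q^\nu m_{T'}=\sum_{X\in A_\psi}|Z_X(F)| .
\]
We have $|\ft'_{\mathrm{reg}}(F)|=q^r(1+O(q^{-1}))$. By Lemma \ref{lem:ext}, the sum has $q^\nu/|N|$ terms, and \eqref{eq:LW} applies to all but a proportion $O(p^{-1})$ of them. As $q\geq p$, it follows that
\[
m_{T'}=\frac{q^\nu}{|N|}\,(1+O(p^{-1/2})).
\]

Let $\pi$ be irreducible and generic, and let $c$ be the sum of its coefficients in (i). Since these coefficients are positive,
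\[
\dim\pi_{N,\psi}=\frac{c\,q^\nu}{|N|}\,(1+O(p^{-1/2})).
\]
The case $N=1$ reads $\dim\pi=c\,q^\nu(1+O(p^{-1/2}))$. Dividing gives the estimate in (2). Finally we enlarge $n_G$ so that $c_G\,p^{-1/2}<1$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:conj}}\label{sec:cor}

By (P5) we may assume that $N\subset U$. Put $P=P_\psi$ and suppose that the stated exception does not occur. Then $\pi_{U_P}\neq0$.

Let $F$ be local, and let $\mathfrak{w}$ be given by Theorem \ref{thm:main}(1). Choose $a\in G_{\mathrm{ad}}(F)$ such that $\pi^a$ is $\mathfrak{w}$-generic. Any $G_{\mathrm{ad}}(F)$-conjugate of $P$ is $G(F)$-conjugate to $P$, so $(\pi^a)_{U_P}\neq0$. The theorem gives $(\pi^a)_{N,\psi}\neq0$.

Let $F$ be finite, and let $Z$ be the scheme-theoretic center of $G$. The group $\tilde G=(G\times T)/Z$ contains $G$, has the same derived group, and has connected center. Its absolute root datum depends only on that of $G$, so we may take $n_G\geq n_{\tilde G}$. Choose an irreducible representation $\tilde\pi$ of $\tilde G(F)$ whose restriction to $G$ contains $\pi$. It is generic and $\tilde\pi_{U_P}\neq0$. By Theorem \ref{thm:main}(2), $\tilde\pi_{N,\psi}\neq0$. By Clifford theory, $\tilde\pi|G$ is a direct sum of representations $\pi^a$ with $a\in G_{\mathrm{ad}}(F)$. So $(\pi^a)_{N,\psi}\neq0$ for one of them. \qed

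\end{document}
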